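# Ordinal partitions determine the Kolmogorov–Sinai entropy: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniouk, Keller and Maksymenko proved that the entropy rates of the ordinal partitions of a generating family of observables converge to the Kolmogorov–Sinai entropy. Their proof uses Birkhoff's theorem and the ergodic decomposition of entropy. We give a one-page proof from the elementary inequalities for Shannon entropy. It works on every probability space, with no ergodicity or topological hypothesis. We also prove their genericity theorem without transversality theory, for every invariant probability measure and with one observable fewer.

## 1. Statements and earlier work

Let $T$ be a measure-preserving map, not necessarily invertible, of a probability space $(\Omega,\mathcal F,\mu)$. All partitions are finite and measurable. For a partition $\mathcal A$ put

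$$\mathcal A^k=\bigvee_{t=0}^{k-1}T^{-t}\mathcal A,\qquad h(\mathcal A)=\lim_{k\to\infty}\frac1kH(\mathcal A^k).$$

The Kolmogorov–Sinai entropy is $h^{KS}=\sup_{\mathcal A}h(\mathcal A)$.

The *ordinal pattern* of $(x_0,\dots,x_d)\in\mathbb R^{d+1}$ is the permutation $(t_0,\dots,t_d)$ of $0,\dots,d$ with $x_{t_0}\ge\dots\ge x_{t_d}$. In a tie, the larger index comes first.

Let $\Theta=(\xi_1,\dots,\xi_n):\Omega\to\mathbb R^n$ be measurable. The *ordinal partition* $\mathcal P_d$ classifies $\omega$ by the ordinal patterns of the $n$ vectors

$$\bigl(\xi_i(\omega),\xi_i(T\omega),\dots,\xi_i(T^d\omega)\bigr),\qquad i=1,\dots,n.$$

Write $\mathcal G=\sigma(\Theta\circ T^t:t\ge0)$. Let $h_\Theta$ be the supremum of $h(\mathcal Q)$ over the partitions $\mathcal Q\subset\mathcal G$. Both $h_\Theta$ and $h^{KS}$ may be infinite.

**Theorem 1.** *For every such system and every measurable $\Theta$, we have $\lim_{d\to\infty}h(\mathcal P_d)=h_\Theta$. In particular, if $\mathcal G=\mathcal F$ modulo null sets, then*

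$$h^{KS}=\lim_{d\to\infty}h(\mathcal P_d).\tag{1}$$

**Theorem 2.** *Let $\Omega$ be a smooth (Hausdorff, second countable) manifold of dimension $m$. Let $T$ be a Borel map preserving a Borel probability measure $\mu$. If $n\ge m$, the set of $\Theta\in C^\infty(\Omega,\mathbb R^n)$ satisfying (1) is residual in the strong $C^\infty$ topology and prevalent in the weak $C^\infty$ topology.*

A set is *residual* if it contains a countable intersection of dense open sets. It is *prevalent* [HSY] if its complement lies in a Borel set $S$ with the following property: some Borel measure, finite and positive on some compact set, vanishes on every translate of $S$.

### Previously known results

Keller and Sinn [KS] proved (1) for systems on the real line, and Keller [K] for observables that separate points. The main theorem of Antoniouk, Keller and Maksymenko [AKM, Theorem 2.5] gives (1) when $\mathcal G=\mathcal F$ modulo null sets and one of the following holds:

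- (a) $T$ is ergodic;
- (b) $\Omega$ embeds in a compact metrizable space and $\mathcal F$ is its Borel $\sigma$-algebra.

Their second theorem [AKM, Theorem 2.13] is Theorem 2 for $n>m$ and absolutely continuous $\mu$. Keller, Maksymenko and Stolz [KMS] extended (1) to countably many observables, still under (a) or (b). For later developments see [SK, GK, G].

The simplest proof of (1) known to me is the one in [AKM] and [KMS]. In the ergodic case it uses Birkhoff's theorem and distribution functions to reconstruct each observable from its limiting rank along the orbit. In case (b) it then uses the ergodic decomposition theorem, together with the theorems expressing $h(\mathcal A)$ and $h^{KS}$ as integrals over the ergodic components.

Counting has been used for a different quantity, the permutation entropy, which is the growth rate of $H(\mathcal P_d)$. Haruna and Nakajima [HN] treated finite-alphabet processes using the fact that only polynomially many words share an ordinal pattern. Gutjahr and Keller [GK, Theorem 1] gave a new proof of $h^{KS}\le\liminf_d H(\mathcal P_d)/d$, as I recall by a count of the same kind. (I did not have the full texts of [SK, GK, G] available for comparison.) That inequality is not a lower bound for $h(\mathcal P_d)$. Its right side can be infinite while every $h(\mathcal P_d)$ is zero, as Maga and Szepessy have shown [MS].

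### What is new

The idea of the count is due to the authors just mentioned, and Lemma 3 below is a standard type of entropy estimate. What is new, to my knowledge, is to apply the count on consecutive blocks of a *fixed* length $d+1$. This bounds $h(\mathcal P_d)$ itself from below, with the following consequences.

- The proof of Theorem 1 needs no ergodic theorem, no distribution functions, no ergodic decomposition and no case distinction. Hypotheses (a) and (b) disappear, and we obtain the explicit inequality (2).
- The proof of Theorem 2 uses Lemma 3 and Fubini's theorem. These replace the multijet transversality, Sard and Lusin–Souslin theorems used in [AKM]. Absolute continuity is dropped, and $n>m$ becomes $n\ge m$.

## 2. Proof of Theorem 1

We use only these elementary properties of the entropy of finite partitions (see [W, Chapter 4]).

- **(S1)** $H$ increases under refinement, and $H(\mathcal A\mid\mathcal B)\le H(\mathcal A)\le H(\mathcal B)+H(\mathcal A\mid\mathcal B)$.
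- **(S2)** $H(\bigvee_j\mathcal A_j\mid\bigvee_j\mathcal B_j)\le\sum_jH(\mathcal A_j\mid\mathcal B_j)$, and $H(T^{-1}\mathcal A\mid T^{-1}\mathcal B)=H(\mathcal A\mid\mathcal B)$.
- **(S3)** If each cell $B\in\mathcal B$ meets at most $c_B$ cells of $\mathcal A$, then $H(\mathcal A\mid\mathcal B)\le\sum_B\mu(B)\log c_B$.

**Lemma 3.** *For all partitions $\mathcal A,\mathcal B$ and all $N\ge1$,*

$$h(\mathcal A)\le h(\mathcal B)+\frac1NH(\mathcal A^N\mid\mathcal B).$$

*Proof.* We have $\mathcal A^{kN}=\bigvee_{j=0}^{k-1}T^{-jN}\mathcal A^N$. The partition $\mathcal B'=\bigvee_{j=0}^{k-1}T^{-jN}\mathcal B$ is coarser than $\mathcal B^{kN}$. By (S1) and (S2),

$$H(\mathcal A^{kN})\le H(\mathcal B')+H(\mathcal A^{kN}\mid\mathcal B')\le H(\mathcal B^{kN})+kH(\mathcal A^N\mid\mathcal B).$$

Divide by $kN$ and let $k\to\infty$. ∎

Call a set of the form $\{\xi_i>a\}$ a *threshold set*.

**Lemma 4.** *If $\mathcal A$ is the partition generated by $r$ threshold sets, then for every $d\ge1$,*

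$$h(\mathcal A)\le h(\mathcal P_d)+\frac{r\log(d+2)}{d+1}.\tag{2}$$

*Proof.* Fix a cell $P$ of $\mathcal P_d$ and one of the threshold sets $\{\xi_i>a\}$. Let $(t_0,\dots,t_d)$ be the ordinal pattern of $\xi_i$ on $P$. For $\omega\in P$, the set of times

$$\{0\le t\le d:\ \xi_i(T^t\omega)>a\}$$

is an initial segment, possibly empty, of the list $t_0,\dots,t_d$. There are only $d+2$ initial segments.

The $r$ sets of times obtained in this way determine the cell of $\mathcal A^{d+1}$ containing $\omega$. So $P$ meets at most $(d+2)^r$ cells of $\mathcal A^{d+1}$. By (S3), $H(\mathcal A^{d+1}\mid\mathcal P_d)\le r\log(d+2)$. Apply Lemma 3 with $N=d+1$. ∎

*Proof of Theorem 1.* Since $\mathcal P_d\subset\mathcal G$, we have $h(\mathcal P_d)\le h_\Theta$ for all $d$. Put $\ell=\liminf_dh(\mathcal P_d)$. It remains to show that $h(\mathcal Q)\le\ell$ for every partition $\mathcal Q\subset\mathcal G$.

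Enumerate the threshold sets with rational $a$, and let $\mathcal A_r$ be the partition generated by the first $r$ of them. The partitions $\mathcal C_r=(\mathcal A_r)^r$ increase with $r$ and together generate $\mathcal G$. Since $(\mathcal C_r)^k=(\mathcal A_r)^{r+k-1}$, we have $h(\mathcal C_r)=h(\mathcal A_r)$. Letting $d\to\infty$ in (2) gives $h(\mathcal A_r)\le\ell$. So Lemma 3 with $N=1$ gives

$$h(\mathcal Q)\le\ell+H(\mathcal Q\mid\mathcal C_r).$$

The last term tends to $0$ by the usual approximation argument, which we include. For every $E\in\mathcal G$ there are unions $E_r$ of cells of $\mathcal C_r$ with $\mu(E\triangle E_r)\to0$, because the sets with this property form a $\sigma$-algebra containing every $\mathcal C_r$. Put $D_r=E\triangle E_r$. The partitions $\{E,E^c\}$ and $\{D_r,D_r^c\}$ cut each cell of $\mathcal C_r$ in the same way, so

$$H(\{E,E^c\}\mid\mathcal C_r)=H(\{D_r,D_r^c\}\mid\mathcal C_r)\le H(\{D_r,D_r^c\})\longrightarrow0 .$$

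Summing over $E\in\mathcal Q$ and using (S2) gives $H(\mathcal Q\mid\mathcal C_r)\to0$. Hence $h(\mathcal P_d)\to h_\Theta$.

If $\mathcal G=\mathcal F$ modulo null sets, every partition agrees almost everywhere with one in $\mathcal G$. Then $h_\Theta=h^{KS}$, which gives (1). ∎

**Remark.** The rule for breaking ties played no role. The proof also covers the countably many observables of [KMS], if $\mathcal P_d$ is formed from the first $n_d$ of them and $n_d\to\infty$. Indeed, each $\mathcal A_r$ involves only finitely many observables, so (2) holds for it for all large $d$.

## 3. Proof of Theorem 2

For smooth $\Theta$, let $R(\Theta)$ be the open set of points at which the derivative $D\Theta$ is injective. Put

$$\mathcal W=\{\Theta\in C^\infty(\Omega,\mathbb R^n):\ \mu(R(\Theta))=1\}.$$

We show that every $\Theta\in\mathcal W$ satisfies (1), and that $\mathcal W$ is prevalent and residual.

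**Step 1: every $\Theta\in\mathcal W$ satisfies (1).** By Theorem 1, it suffices to show $h(\mathcal A)\le h_\Theta$ for every Borel partition $\mathcal A$. This is an instance of the familiar principle that countable-to-one factors preserve entropy, and we prove it directly.

Fix $\varepsilon>0$. By the inverse function theorem, each point of $R(\Theta)$ has a compact neighbourhood on which $\Theta$ is injective. Countably many of these cover $R(\Theta)$. So there are compact sets $K_1,\dots,K_s$, with $\Theta$ injective on each, whose union has measure greater than $1-\varepsilon$. Let $\mathcal K$ be the partition they generate.

Fix $N$, and let $\mathcal Q$ be the partition generated by the sets

$$\Theta^{-1}\bigl(\Theta(E\cap K_j)\bigr),\qquad E\in\mathcal A^N,\quad 1\le j\le s.$$

Each $\Theta(E\cap K_j)$ is Borel, since $\Theta|_{K_j}$ is a homeomorphism onto a compact set. Thus $\mathcal Q\subset\mathcal G$.

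By injectivity, the displayed set meets $K_j$ exactly in $E\cap K_j$. So a cell of $\mathcal Q\vee\mathcal K$ contained in some $K_j$ meets only one cell of $\mathcal A^N$. The other cells have total measure less than $\varepsilon$, and each meets at most $|\mathcal A|^N$ cells of $\mathcal A^N$. By the chain rule for entropy and (S3),

$$H(\mathcal A^N\mid\mathcal Q)\le H(\mathcal K)+H(\mathcal A^N\mid\mathcal Q\vee\mathcal K)\le H(\mathcal K)+\varepsilon N\log|\mathcal A|.$$

Lemma 3 now gives

$$h(\mathcal A)\le h_\Theta+\frac{H(\mathcal K)}N+\varepsilon\log|\mathcal A|.$$

The partition $\mathcal K$ does not depend on $N$. Let $N\to\infty$ and then $\varepsilon\to0$.

**Step 2: linear perturbations.** We perturb linearly, as is usual in the theory of prevalence [HSY]. By Whitney's theorem [H, Chapter 2], there is a smooth immersion $\iota:\Omega\to\mathbb R^L$ for some $L$. We claim that, for every smooth $\Theta$,

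$$\Theta+M\iota\in\mathcal W\quad\text{for Lebesgue-almost every } n\times L\text{ matrix }M.\tag{3}$$

Fix $x\in\Omega$ and a chart at $x$. Since $D\iota(x)$ is injective, the matrix $D\Theta(x)+M\,D\iota(x)$ ranges over all $n\times m$ matrices as $M$ varies. As $n\ge m$, the determinant of its first $m$ rows is a nonzero polynomial in $M$. It therefore vanishes only on a null set.

Thus the closed set $\{(x,M):x\notin R(\Theta+M\iota)\}$ has a Lebesgue-null section over every $x$. Fubini's theorem gives (3).

**Step 3: prevalence.** Write $\mathcal W=\bigcap_{j\ge1}\mathcal W_j$, where

$$\mathcal W_j=\{\Theta:\ \mu(R(\Theta))>1-1/j\}.$$

If $\Theta\in\mathcal W_j$, the $\sigma$-compact set $R(\Theta)$ contains a compact set $K$ with $\mu(K)>1-1/j$. Every map sufficiently $C^1$-close to $\Theta$ on $K$ has injective derivative on $K$. So $\mathcal W_j$ is open in the weak topology, and $\mathcal W$ is Borel.

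Push Lebesgue measure on $[0,1]^{n\times L}$ forward by the continuous map $M\mapsto M\iota$. The result is a probability measure carried by a compact set. By (3), it vanishes on every translate of the complement of $\mathcal W$. Hence $\mathcal W$ is prevalent.

**Step 4: residuality.** Each $\mathcal W_j$ is also open in the finer strong topology. We show that it is dense there.

Choose a relatively compact open set $U$ with $\mu(U)>1-1/j$, and a compactly supported smooth function $\chi$ equal to $1$ on $U$. Given $\Theta$, use (3) to choose matrices $M_k\to0$ with $\Theta+M_k\iota\in\mathcal W$.

The map $\Theta_k=\Theta+\chi M_k\iota$ agrees with $\Theta+M_k\iota$ on $U$, so it lies in $\mathcal W_j$. The differences $\Theta_k-\Theta$ are supported in one compact set and tend to $0$ with all derivatives. Hence $\Theta_k\to\Theta$ in the strong topology. ∎

## Appendix. The $\sigma$-algebra identity

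The proof in [AKM] passes through the following statement [AKM, Corollary 3.5]: *if $T$ is ergodic, then $\Sigma=\sigma(\mathcal P_d:d\ge1)$ equals $\mathcal G$ modulo null sets.* It fails without ergodicity, since $\Sigma$ is trivial when $T$ is the identity. We have not used it. For completeness, here is a condensed form of their argument.

The $\sigma$-algebra $\Sigma$ is generated by the sets $\{\xi_i\circ T^t\ge\xi_i\circ T^s\}$ with $s<t$. So $T^{-1}\Sigma\subset\Sigma\subset\mathcal G$. It therefore suffices to show that $\{\xi\ge a\}\in\Sigma$ modulo null sets, for each $\xi=\xi_i$ and each real $a$.

Put $F(q)=\mu(\xi\ge q)$. By Birkhoff's theorem, for almost every $\omega$,

$$\frac1N\#\{1\le t\le N:\ \xi(T^t\omega)\ge q\}\longrightarrow F(q)$$

simultaneously for the countably many $q$ that are rational or are discontinuities of $F$. By monotonicity the convergence then holds for all real $q$. Taking $q=\xi(\omega)$ shows that $F\circ\xi$ is an almost everywhere limit of $\Sigma$-measurable functions.

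Finally, $\{F\circ\xi\le F(a)\}=\{\xi\ge a\}\cup\xi^{-1}(J)$, where $J=\{b<a:F(b)=F(a)\}$. The set $J$ is a countable union of intervals $[b,a)$ with $b\in J$. Each of these has $\mu(b\le\xi<a)=F(b)-F(a)=0$, so $\xi^{-1}(J)$ is null. ∎
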